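\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fol}{\mathcal{F}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\SO}{\mathrm{SO}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teor}[prop]{Theorem}
\newtheorem*{theor}{Theorem}
\numberwithin{equation}{section}

\title[Homogeneity of low dimensional foliations on spheres]{A Short Proof of Homogeneity for Low Dimensional Singular Riemannian Foliations on Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Radeschi proved that a Singular Riemannian Foliation of a round sphere whose leaves have dimension at most $3$ is the orbit decomposition of an isometric action. We give a short proof, based on the Gauss and Codazzi equations of a regular leaf. It needs no analysis of the singular strata and no previous classification of foliations, and it reproves the theorem of Gromoll and Grove on regular foliations along the way.
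\end{abstract}

\maketitle

A \emph{Singular Riemannian Foliation} (SRF) of a Riemannian manifold is a partition $\fol$ into connected, complete, immersed submanifolds, the \emph{leaves}, with two properties. Every vector tangent to a leaf extends to a smooth vector field tangent to all leaves, and a geodesic that is orthogonal to the leaves at one time is orthogonal to them at all times. The leaves need not be closed.

The notion is due to Molino \cite{Mo}. The model example is the partition into the orbits of a connected Lie group acting by isometries, and foliations of this form are called \emph{homogeneous}. The purpose of this paper is to give a simpler proof of the following result of Radeschi \cite{Ra}.

\begin{theor}[Main Theorem]
Every Singular Riemannian Foliation of a round sphere $S^n$ whose leaves have dimension $\leq 3$ is homogeneous.
\end{theor}

Foliations of spheres matter because they are the local models of all SRF. When the leaves all have the same dimension, the theorem is due to Gromoll and Grove \cite{GG}, and Lytchak and Wilking \cite{LW} completed the classification of such foliations in every dimension. Some bound on the dimension is needed: the Hopf fibration $S^{15}\to S^8$ is not homogeneous, and neither are most of the Clifford foliations of \cite{Ra2}.

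The only earlier proof of the Main Theorem that we know is the one in \cite{Ra}. It first determines the strata of low dimensional leaves, using Morse theory and the classification of minimal ruled submanifolds. It then treats dimension $2$ by induction, and dimension $3$ in five cases, according to the ranks of the O'Neill operators $A_x$. It also relies on \cite{GG}, on the topological restrictions of Ghys, Haefliger and Browder, and on classification results for isoparametric hypersurfaces.

We use none of this, and we sort foliations by their shape operators instead. The main point is that \emph{one} shape operator with simple eigenvalues forces homogeneity, whatever the O'Neill tensor is. In its eigenframe, the constancy of all the invariants of the leaf comes down to the constancy of two functions. One solves a cubic equation with constant coefficients, and the other a quadratic one. If there is no such shape operator, a regular leaf is covered by $S^2\times\RR$, $S^2$ or $S^3$, and the group can be written down. Apart from textbook differential geometry, the only result we quote is the equifocality theorem of Alexandrino and T\"oben \cite{AT}, which holds for every SRF of every complete manifold.

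Several of the ingredients that we prove have earlier sources. Theorem~\ref{criterion} is a variant of the homogeneity criterion of \cite{GG}, as formulated in \cite[Theorem~1.5]{Ra}. The conclusions of Proposition~\ref{constancy} are known, see \cite[Chapter~4]{GW}, \cite[Propositions~2.3 and~2.18]{Ra} and \cite{AR}. We split the eigenspaces as in \cite{Ra}, but one gradient computation replaces the Jacobi field argument and the induction used there. Step (1) of case I is a form of the classical fact that a smooth plane cubic has finitely many symmetric determinantal representations, and a similar reduction to one cubic equation appears in \cite{CD}. Step (3) of case I extends a computation made in \cite[Section~5]{Ra} under the assumption $A_X=0$. The use of the Codazzi equation in case II is the standard one for a multiple principal curvature, and step (2) of case III adapts an observation of Hermann \cite{He} on totally geodesic fibers.

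Section~\ref{prel} fixes notation and proves the homogeneity criterion, and Section~\ref{const} shows that certain quantities are constant along a regular leaf. Both are valid for leaves of any dimension. Section~\ref{cases} divides the proof of the Main Theorem into three cases, which are settled in Sections~\ref{caseI}--\ref{caseIII}.

\section{Preliminaries}\label{prel}

Let $\fol$ be an SRF of the unit sphere $S^n\subset\RR^{n+1}$, and let $k$ be the largest dimension of a leaf. We assume $k\geq1$, since the case $k=0$ is trivial. General references are \cite{Mo} and \cite{GW}.

\subsection{Basic vector fields}
The leaves of dimension $k$ are called \emph{regular}. They fill an open set, in which $\fol$ is locally given by the fibers of a Riemannian submersion. Horizontal lifts of vector fields on the base are called \emph{basic}. Their restrictions to a regular leaf are the parallel sections of a flat metric connection on its normal bundle in $S^n$, the Bott connection.

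Let $L$ be the universal cover of a regular leaf. It is complete, and comes with an isometric immersion $P:L\to S^n\subset\RR^{n+1}$, by which we regard $T_pL$ as a subspace of $\RR^{n+1}$. Basic fields are globally defined along $L$, and we view them as maps $L\to\RR^{n+1}$. Set
\[
\B=\RR P\oplus\{\text{basic fields along }L\}.
\]
Inner products of elements of $\B$ are constant, so $\B$ is a Euclidean vector space. For each $p\in L$, the evaluation $X\mapsto X(p)$ is an isometry from $\B$ onto $(T_pL)^\perp\subset\RR^{n+1}$. In particular, the map
\[
\Psi:L\times\B\to\RR^{n+1},\qquad \Psi(p,X)=X(p),
\]
is a local diffeomorphism at each point $(p,P)$, where its differential is $(v,Y)\mapsto v+Y(p)$.

\subsection{Tensors}
For $X\in\B$ and $v\in TL$, split $dX(v)$ into tangential and normal parts:
\begin{equation}\label{weingarten}
dX(v)=-S_Xv-A_X^*v.
\end{equation}
Thus $S_X$ is the shape operator of $L$ in $\RR^{n+1}$, and $\nabla^\perp_vX=-A_X^*v$ is the normal connection. For $X,Y\in\B$, define the vector field $A_XY$ on $L$ and the second fundamental form $B$ by
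\[
\scal{A_XY,v}=\scal{A_X^*v,Y},\qquad \scal{B(v,w),X}=\scal{S_Xv,w}.
\]
Then $A_XY=-A_YX$, $S_P=-I$ and $A_P=0$. For basic $X,Y$, the field $A_XY$ is O'Neill's tensor, so $2A_XY$ is the vertical part of $[X,Y]$, see \cite{ON}.

We write $\nabla$ for the Levi-Civita connection of $L$. The Gauss equation says that $\sec(v,w)=\scal{B(v,v),B(w,w)}-\|B(v,w)\|^2$ for orthonormal $v,w$. The Codazzi equation says that $(\nabla_uB)(v,w)$ is symmetric in $u,v,w$, or equivalently that
\begin{equation}\label{codazzi}
(\nabla_vS_X)w-(\nabla_wS_X)v=S_{\nabla^\perp_vX}w-S_{\nabla^\perp_wX}v .
\end{equation}

\subsection{Equifocality}
\begin{teor}[{\cite[Theorem~1.5]{AT}}]\label{equifocal}
Let $p$ be a point on a regular leaf of an SRF of a complete Riemannian manifold. Then $p$ has a neighborhood $W$ in its leaf such that, for each basic field $\xi$ along $W$, the map $q\mapsto\exp_q\xi(q)$ has constant rank and sends $W$ onto an open subset of a leaf.
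\end{teor}

Extend $\fol$ to $\RR^{n+1}$ by taking all dilates of its leaves. The dilates of the regular leaves are again locally the fibers of a Riemannian submersion. A unit vector of $\B$ has the form $\cos t\,P+\sin t\,\xi=\exp(t\xi)$ with $\xi$ basic, and a surjective map of constant rank is a submersion. Since $L$ is connected, Theorem~\ref{equifocal} gives, for every $X\in\B$:
\begin{equation}\label{E}
\text{$dX$ has constant rank, and $dX(T_pL)$ is the tangent space of the leaf at $X(p)$.}
\end{equation}

\subsection{A homogeneity criterion}
\begin{teor}\label{criterion}
Suppose that a connected Lie group $G$ acts transitively on $L$ by isometries, preserving the tensor $S_X$ and the vector field $A_XY$ for all $X,Y\in\B$. Then $\fol$ is homogeneous.
\end{teor}

\begin{proof}
The trivial bundle $L\times\RR^{n+1}$ is the orthogonal sum of $TL$ and $L\times\B$. Let $g\in G$ act on it by the isometries $v+X(p)\mapsto g_*v+X(gp)$. The trivial connection is given by \eqref{weingarten} and by $dV(v)=\nabla_vV+B(v,V)$ for tangent fields $V$, so by assumption $g$ preserves it. Hence $g$ sends constant sections to constant sections. This defines a representation $\rho:G\to\SO(n+1)$ with
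\[
\rho(g)X(p)=X(gp)\qquad\text{for all }X\in\B,\ p\in L.
\]
In particular, the orbit of $X(p)$ is $X(L)$.

For $z\in S^n$, let $\nu_z$ and $\nu'_z$ be the normal spaces in $\RR^{n+1}$ of the leaf and of the orbit through $z$. Let $O\subset S^n$ be the interior of the set where they agree. By \eqref{E}, they agree on the image of $\Psi$. This image is $G$-invariant and contains a ball around a point of the orbit $P(L)$, so it contains the $\varepsilon$-neighborhood of $P(L)$ for some $\varepsilon>0$. Therefore $O$ contains the compact $G$-invariant set $C=\overline{P(L)}$.

For all $z,w\in S^n$ we have
\[
w\in\nu_z\iff z\in\nu_w,\qquad\qquad w\in\nu'_z\iff z\in\nu'_w.
\]
The first equivalence is trivial if $w=\pm z$. Otherwise both sides say that the great circle through $z$ and $w$ is orthogonal to the leaves. The second holds because the Lie algebra of $G$ acts by skew-symmetric matrices. It follows that $\nu_z\cap O=\nu'_z\cap O$ for every $z\in S^n$. This set is not empty: if $w$ maximizes $\scal{z,\cdot}$ on $C$, then $z\in\nu'_w$, and so $w\in\nu'_z\cap O$. A linear subspace is spanned by any nonempty open subset of its unit sphere, hence $\nu_z=\nu'_z$.

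So orbits and leaves have the same tangent spaces everywhere, and each orbit is an open subset of a leaf. As the leaves are connected, they are the orbits.
\end{proof}

\section{Constancy properties along a regular leaf}\label{const}

\begin{prop}\label{constancy}
Fix $X,Y\in\B$ and $\lambda\in\RR$. At each point of $L$, let $E_\lambda=\ker(S_X-\lambda I)$ and let $\Pi_\lambda$ be the orthogonal projection onto $E_\lambda$. Then:
\begin{enumerate}
\item $\|\Pi_\lambda A_XY\|$ is constant on $L$. In particular, so is $\|A_XY\|$.
\item $\dim E_\lambda$ is constant on $L$. That is, the eigenvalues of $S_X$ and their multiplicities are constant.
\end{enumerate}
\end{prop}

\subsection*{Proof of (1)}
Fix $p_0\in L$. Since $\Psi$ is a local diffeomorphism at $(p_0,P)$, we can define a function $f$ near $P(p_0)$ in $\RR^{n+1}$ by
\[
f(Z(p))=\scal{Z,Y},
\]
for $Z\in\B$ near $P$ and $p$ in a small connected neighborhood $W$ of $p_0$. Its gradient at $Z(p)$ is
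\[
\operatorname{grad}f=Y-S_Z^{-1}A_ZY,
\]
where the right hand side is evaluated at $p$. Indeed, by \eqref{weingarten} this vector is orthogonal to every $dZ(v)$, and its inner product with $Y'(p)$ is $\scal{Y,Y'}$ for every $Y'\in\B$.

By \eqref{E}, $f$ is locally constant along the leaves. These are locally the fibers of a Riemannian submersion, so $\|\operatorname{grad}f\|$ is also locally constant along them. Thus $\|S_Z^{-1}A_ZY\|$ is constant on $W$. Taking $Z=P+tX$, we find that for all small $t\neq0$
\[
\|(I-tS_X)^{-1}A_XY\|^2=\sum_{\lambda\in\RR}\frac{\|\Pi_\lambda A_XY\|^2}{(1-t\lambda)^2}
\]
is constant on $W$. At each point the sum is finite, and the rational functions $(1-t\lambda)^{-2}$, $\lambda\in\RR$, are linearly independent. So each numerator is constant on $W$. Being locally constant, it is constant on $L$.

\subsection*{Proof of (2)}
Consider the restriction of $A_X^*$ to $E_\lambda$. By \eqref{weingarten} its kernel is $\ker d(X+\lambda P)$, which has constant dimension by \eqref{E}. Its rank is that of its adjoint $\B\to E_\lambda$, $Y\mapsto\Pi_\lambda A_XY$. By (1), the kernel of the adjoint does not depend on the point, so the rank is constant as well. \qed

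\section{Low dimensional SRF on spheres: subcases}\label{cases}

From now on $k\leq3$. Let $m$ be the largest number of distinct eigenvalues of a shape operator, taken over all regular leaves. Since $1\leq m\leq k$, one of the following holds:
\begin{itemize}
\item[I.] $m=k$.
\item[II.] $m=2$ and $k=3$.
\item[III.] $m=1$ and $k\in\{2,3\}$.
\end{itemize}
In each case we produce a group as in Theorem~\ref{criterion}, for the universal cover $L$ of a regular leaf on which $m$ is attained. We often use that a continuous function on $L$ which solves a nonzero polynomial equation with constant coefficients is constant.

\section{Low dimensional SRF on spheres: case I}\label{caseI}

Choose $X\in\B$ such that $S_X$ has distinct eigenvalues $\lambda_1,\dots,\lambda_k$. They are constant and $L$ is simply connected, so there is a global orthonormal frame $V_1,\dots,V_k$ with $S_XV_i=\lambda_iV_i$. We show that, in this frame:
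\begin{enumerate}
\item $S_Y$ has a constant matrix for every $Y\in\B$.
\item $A_YZ$ has constant components for all $Y,Z\in\B$.
\item The functions $\Gamma_{ij}^l=\scal{\nabla_{V_i}V_j,V_l}$ are constant.
\end{enumerate}
These statements settle case I. Indeed, by (3) the constant combinations of the $V_i$ form a Lie algebra. They have constant length, so they are complete, and therefore they integrate to a right action of a simply connected Lie group $G$ of dimension $k$, see \cite{Pa}. The orbits are open, so an orbit map $G\to L$ is a covering, hence a diffeomorphism. It identifies the $V_i$ with left invariant fields. Left translations preserve the frame, so by (1) and (2) they satisfy the hypotheses of Theorem~\ref{criterion}.

When $k=3$ we use the nonzero constants
\[
\mu_1=\lambda_2-\lambda_3,\qquad\mu_2=\lambda_3-\lambda_1,\qquad\mu_3=\lambda_1-\lambda_2.
\]
The vector $(\mu_1,\mu_2,\mu_3)$ spans the line orthogonal to $(1,1,1)$ and $(\lambda_1,\lambda_2,\lambda_3)$.

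\subsection*{Proof of (1)}
The diagonal entry $d_i=\scal{S_YV_i,V_i}$ is the derivative at $t=0$ of the eigenvalue of $S_{X+tY}$ near $\lambda_i$. By Proposition~\ref{constancy} it is constant. This is enough if $k=1$. If $k=2$, the square of the remaining entry is $d_1d_2-\det S_Y$, which is constant.

Let $k=3$, and let $a_1,a_2,a_3$ be the entries of $S_Y$ in positions $23$, $31$, $12$. For all $s,t\in\RR$, the function
\[
\det S_{Y+tX-sP}=\prod_i(d_i+t\lambda_i+s)-\sum_i(d_i+t\lambda_i+s)\,a_i^2+2a_1a_2a_3
\]
is constant on $L$. Hence so are
\[
\sum_i a_i^2,\qquad\sum_i\lambda_ia_i^2,\qquad c:=2a_1a_2a_3-\sum_id_ia_i^2.
\]
The first two give $a_i^2=b_i+\tau\mu_i$, with constants $b_i$ and a continuous function $\tau$. The third then gives
\[
4\prod_i(b_i+\tau\mu_i)=\Big(c+\sum_id_i(b_i+\tau\mu_i)\Big)^2.
\]
This is a cubic equation for $\tau$, with leading coefficient $4\mu_1\mu_2\mu_3\neq0$. So $\tau$ is constant, and so are the $a_i$.

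\subsection*{Proof of (2)}
If $Y$ is close to $X$, then $S_Y$ has simple eigenvalues, and by (1) it has an orthonormal eigenframe made of constant combinations of the $V_i$. By Proposition~\ref{constancy}(1), the components of $A_YZ$ in that eigenframe have constant absolute value, so they are constant. This proves (2) for $Y$ near $X$, and by linearity for all $Y$.

\subsection*{Proof of (3)}
By (2), the normal field $\nabla^\perp_{V_i}X=-A_X^*V_i$ has constant inner product with each element of $\B$, so it belongs to $\B$. By (1), the right hand side of \eqref{codazzi} therefore has constant components when $v=V_i$ and $w=V_j$. The $V_l$-component of the left hand side shows that
\begin{equation}\label{gamma}
(\lambda_j-\lambda_l)\Gamma_{ij}^l-(\lambda_i-\lambda_l)\Gamma_{ji}^l\quad\text{is constant.}
\end{equation}
Recall that $\Gamma_{ij}^l=-\Gamma_{il}^j$. Taking $l=i\neq j$ in \eqref{gamma}, we see that $\Gamma_{ij}^i=-\Gamma_{ii}^j$ is constant. So every symbol with a repeated index is constant, which finishes the proof if $k\leq2$.

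If $k=3$, we are left with $\gamma_1=\Gamma_{12}^3$, $\gamma_2=\Gamma_{23}^1$ and $\gamma_3=\Gamma_{31}^2$. For distinct indices, \eqref{gamma} says that the three functions $\mu_i\gamma_i$ differ by constants. Thus
\[
\gamma_i=c_i+\sigma/\mu_i,
\]
with constants $c_i$ and a continuous function $\sigma$. Expanding the curvature tensor in the frame gives
\[
\sec(V_1,V_2)=V_1(\Gamma_{22}^1)+V_2(\Gamma_{11}^2)-(\Gamma_{22}^1)^2-(\Gamma_{11}^2)^2-\Gamma_{11}^3\Gamma_{22}^3+\gamma_3(\gamma_1+\gamma_2)-\gamma_1\gamma_2.
\]
The left hand side is constant by (1) and the Gauss equation. Hence $\gamma_3(\gamma_1+\gamma_2)-\gamma_1\gamma_2$ is constant. This is a quadratic equation for $\sigma$, with leading coefficient
\[
\frac{\mu_1+\mu_2-\mu_3}{\mu_1\mu_2\mu_3}=-\frac{2}{\mu_1\mu_2}\neq0 .
\]
So $\sigma$ is constant, and so are the $\gamma_i$. \qed

\section{Low dimensional SRF on spheres: case II}\label{caseII}

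Here $k=3$, some $S_X$ has exactly two eigenvalues, and none has three. After adding a multiple of $P$ to $X$ and rescaling, $S_X$ is the orthogonal projection $U\otimes U$ onto a global unit vector field $U$. We prove:
\begin{enumerate}
\item There are nonzero $N,Z\in\B$ such that
\begin{equation}\label{sff}
B(v,w)=\scal{v,w}N+\scal{v,U}\scal{w,U}Z.
\end{equation}
Moreover, $\scal{A_YY',U}$ is constant for all $Y,Y'\in\B$.
\item $L$ is isometric to $S^2\times\RR$, with $S^2$ round and $U$ tangent to $\RR$.
\end{enumerate}
These statements settle case II. By (1) and Proposition~\ref{constancy}(1), the component of $A_YY'$ tangent to the spheres $S^2\times\{t\}$ has constant length. Every vector field on $S^2$ has a zero, so this component vanishes and $A_YY'$ is a constant multiple of $U$. Together with \eqref{sff}, this shows that Theorem~\ref{criterion} applies to $G=\SO(3)\times\RR$.

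\subsection*{Proof of (1)}
At any point, each $S_Y$ has a multiple eigenvalue, so $S_Y=aI+b\,w\otimes w$ for some unit vector $w$. If $b\neq0$ and $w\neq\pm U$, then $w\otimes w-U\otimes U$ is a shape operator of rank $2$ and trace $0$. It has three distinct eigenvalues, which is excluded. Hence
\[
S_Y=a(Y)I+b(Y)\,U\otimes U .
\]
Since $a(Y)$ is the multiple eigenvalue and $3a(Y)+b(Y)$ is the trace, both coefficients are constant on $L$. They are linear in $Y$, so $a(Y)=\scal{N,Y}$ and $b(Y)=\scal{Z,Y}$ for some $N,Z\in\B$. This is \eqref{sff}, and $N,Z\neq0$ because $a(P)=-1$ and $b(X)=1$.

If $b(Y)\neq0$, then $\RR U$ is an eigenspace of $S_Y$, and $\scal{A_YY',U}$ is constant by Proposition~\ref{constancy}(1). By linearity the same holds for all $Y$.

\subsection*{Proof of (2)}
Let $v,w$ be orthogonal to $U$. Inserting \eqref{sff} in the Codazzi equation gives the following identities. In the first one, $v,w$ are taken orthonormal.
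\begin{align*}
(\nabla_vB)(w,w)&=(\nabla_wB)(v,w): & \nabla^\perp_vN&=0,\\
(\nabla_vB)(U,U)&=(\nabla_UB)(v,U): & \nabla^\perp_vN+\nabla^\perp_vZ&=\scal{\nabla_UU,v}Z,\\
(\nabla_UB)(v,w)&=(\nabla_vB)(U,w): & \scal{v,w}\nabla^\perp_UN&=\scal{\nabla_vU,w}Z.
\end{align*}
Since $\|Z\|$ is a nonzero constant, the first two imply $\nabla_UU=0$. The third gives a function $c$ with
\[
\nabla_vU=cv\quad\text{for all }v\perp U,\qquad\quad\nabla^\perp_UN=cZ.
\]
Now $c\|Z\|^2=-\scal{A_NZ,U}$, so $c$ is constant by (1). For a vector field $V\perp U$ we have $\nabla_UV\perp U$, and therefore
\[
R(V,U)U=-\nabla_U(cV)-c\,[V,U]=-c^2V.
\]
The Gauss equation becomes $-c^2=\|N\|^2+\scal{N,Z}$. On the other hand, $c\scal{N,Z}=\scal{N,\nabla_U^\perp N}=0$. Thus $c\,(c^2+\|N\|^2)=0$, so $c=0$ and $U$ is parallel.

By de Rham's theorem, $L$ is the product of $\RR$ and a complete simply connected surface. By the Gauss equation the surface has constant curvature $\|N\|^2>0$, so it is a round sphere. \qed

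\section{Low dimensional SRF on spheres: case III}\label{caseIII}

In this case every shape operator of every regular leaf is a multiple of the identity. We prove:
\begin{enumerate}
\item $L$ is a round sphere. If $k=2$, Theorem~\ref{criterion} applies to $G=\SO(3)$.
\item If $k=3$, every $A_XY$ is a Killing field of $L$.
\item If $k=3$, Theorem~\ref{criterion} applies to the group of unit quaternions.
\end{enumerate}

\subsection*{Proof of (1)}
By Proposition~\ref{constancy}(2) there is $N\in\B$ with $S_X=\scal{N,X}I$ for all $X\in\B$, and $N\neq0$ because $S_P=-I$. So $L$ has constant curvature $\|N\|^2>0$, and it is a round sphere. Its isometries preserve every $S_X$. If $k=2$, the fields $A_XY$ vanish, since they have constant length.

\subsection*{Proof of (2)}
As $A_P=0$, we may assume that $X,Y$ are basic. Work in an open set of $S^n$ where $\fol$ is given by a Riemannian submersion with connected fibers, and extend $X,Y$ to basic fields there. Let $h$ be the metric of the vertical bundle. The flows of basic and of vertical fields preserve this bundle, so they define Lie derivatives of $h$.

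For a basic field $Z$ we have $\Lie_Zh=-2\scal{S_Z\,\cdot\,,\cdot}=f_Zh$. The function $f_Z$ is constant on fibers, by Proposition~\ref{constancy}(2) applied to each regular leaf. Write $[X,Y]=2A_XY+Z$, where $Z$ is basic. Then
\[
2\Lie_{A_XY}h=[\Lie_X,\Lie_Y]h-\Lie_Zh=(Xf_Y-Yf_X-f_Z)\,h,
\]
and the last factor is again constant on fibers. So on $L$ we have $\Lie_{A_XY}h=ah$ for a constant $a$. The divergence of $A_XY$ is then $3a/2$. Its integral over the compact manifold $L$ is zero, so $a=0$.

\subsection*{Proof of (3)}
Up to scale, identify $L$ with the unit quaternions. By (2),
\[
(A_XY)(q)=\alpha q+q\beta,
\]
where $\alpha,\beta$ are imaginary quaternions depending bilinearly on $(X,Y)$. The squared length of this field is $|\alpha|^2+|\beta|^2+2\scal{\bar q\alpha q,\beta}$. By Proposition~\ref{constancy}(1) it does not depend on $q$, so $\alpha=0$ or $\beta=0$. Hence the product of the polynomials $|\alpha|^2$ and $|\beta|^2$ on $\B\times\B$ is zero, and one of them vanishes identically. If $\beta\equiv0$, all the fields $A_XY$ are preserved by right translations. If $\alpha\equiv0$, they are preserved by left translations. Either way Theorem~\ref{criterion} applies, and the Main Theorem is proved. \qed

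\end{document}
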